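\documentclass{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\veps}{v_\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Failure of the regularizing effect]{Failure of the Lipschitz regularizing effect\\ for superlinear Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bounded solutions to $\partial_t v+H(\nabla v)=0$ are known to be Lipschitz continuous for positive times when $H$ is superlinear and is either convex or subject to a suitable lower bound on $\zeta\cdot\nabla H(\zeta)-H(\zeta)$. We show that growth conditions cannot replace these structural assumptions. Given $N\ge4$, $p>1$ and any positive continuous function $\omega$, we construct a locally Lipschitz Hamiltonian with $|\zeta|^p\le H(\zeta)\le|\zeta|^p+\omega(|\zeta|)$ and a bounded, uniformly continuous, locally Lipschitz initial datum whose solution is not locally Lipschitz at time $t=1$. Consequently, the viscous equation admits no gradient estimate which is uniform in the viscosity. For $\omega(r)=\eta(1+r^p)$ the solution can be made to miss $C^{0,\alpha}$ for some $\alpha<1$.
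\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper answers in the negative the question whether the growth of the Hamiltonian is enough to make bounded viscosity solutions to
\begin{eqnarray}
\label{HJ}
\partial_t v+H(\nabla v)&=&0,\qquad (X,t)\in\R^N\times(0,\infty),\\
\label{init}
v(X,0)&=&\varphi(X),\qquad X\in\R^N,
\end{eqnarray}
Lipschitz continuous for $t>0$. For the viscous equation
\begin{equation}
\label{HJV}
\partial_t\veps-\varepsilon\Delta\veps+H(\nabla\veps)=0,\qquad \veps(\cdot,0)=\varphi,
\end{equation}
the corresponding question asks for a bound on $\nabla\veps(\cdot,t)$ which depends on $t$ and $\|\varphi\|_\infty$ but not on $\varepsilon$.

Two kinds of regularizing effects are known. The first gives Lipschitz bounds and uses the shape of $H$. For convex superlinear Hamiltonians such bounds follow from the Hopf-Lax formula. Without convexity they go back to Lions \cite{Li85} and Barles \cite{Ba90} and rest on a lower bound for $\zeta\cdot\nabla H(\zeta)-H(\zeta)$; see also Barles \& Chasseigne \cite{BC15}. Benachour, Ben-Artzi \& Lauren\c{c}ot \cite{BBL09} consider radial Hamiltonians satisfying a ``$p$-condition'' which, for $p>1$ and smooth $H$, reads
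\begin{equation}
\label{pcond}
\zeta\cdot\nabla H(\zeta)-H(\zeta)\ge a|\zeta|^p .
\end{equation}
For nonnegative data they prove, uniformly in $\varepsilon$, that
\begin{equation}
\label{BBL}
\|\nabla\veps(\cdot,t)\|_\infty\le\|\varphi\|_\infty^{1/p}\,(at)^{-1/p},
\end{equation}
together with bounds on $\partial_t\veps$. They also note that their condition forces the superlinear growth $H(\zeta)\ge a|\zeta|^p/(p-1)$.

The second kind uses growth only and gives H\"older bounds. If $H$ lies between two positive multiples of $|\zeta|^p$, $p>1$, up to additive constants, then bounded solutions to \eqref{HJ} are H\"older continuous for $t>0$, even when $H$ also depends on $(X,t)$. We refer to Cardaliaguet \cite{Ca09}, Cannarsa \& Cardaliaguet \cite{CC10} and Cardaliaguet \& Silvestre \cite{CS12}. In that generality Lipschitz bounds cannot be expected, because oscillating coefficients create large gradients \cite{CC10}.

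This mechanism is not available for \eqref{HJ}. By translation invariance the Lipschitz constant of $v(\cdot,t)$ does not increase with $t$. A large slope at $t=1$ must therefore have been present at all earlier times, although $v$ is bounded and decreases very fast wherever it is steep. It is thus natural to expect that growth alone suffices when $H$ depends only on the gradient, and we know of no earlier proof or counterexample. We show that the Lipschitz regularizing effect is in fact destroyed by arbitrarily small, locally Lipschitz perturbations of $H(\zeta)=|\zeta|^p$ when $N\ge4$.

Here is the idea. Write $X=(x,y)$ with $y\in\R^2$, and suppose that the graph of $v$ has an affine facet of slope $a_j$ in the variable $y$. On this facet we put a much smaller pyramid, one face of which has a larger slope $a_{j+1}$. The Hamiltonian is chosen so that the pyramid travels at constant height, with a velocity $c_j$. The facet is small and moves with another velocity, so the pyramid leaves it almost at once. To keep the pyramid alive, we repeat the previous configuration in the variable $x$, with a slowly varying shift. At each time there are then some values of $x$ for which the facet lies under the pyramid, and a sharp ridge of $H$ along $\{\nabla_xv=0\}$ hands the pyramid on from one value of $x$ to the next. The shift vanishes on a square grid. At $t=1$ the new facet is therefore present along a \textit{connected} network, and this allows the same two coordinates of $x$ to be used again at the next step.

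Reaching large gradients through nested affine pieces is reminiscent of the staircase laminates of Faraco \cite{Fa03}. Fitting an autonomous Hamiltonian to the semidifferentials of a given function, with the help of extra variables, is also the approach of Tran \& Yu \cite{TY26} to a different, stationary, problem. Our proof uses only the standard facts recalled in the next section.

\section{\textbf{Notation}}

Points of $\R^N$ are written $X=(x,y)\in\R^{N-2}\times\R^2$ and gradients $\zeta=(P,\xi)\in\R^{N-2}\times\R^2$. Coordinates carry superscripts, as in $\xi=(\xi^1,\xi^2)$. The segment with endpoints $a$ and $b$ is $[a,b]$. We set $r_+=\max\{r,0\}$ and $\Sigma=\R^N\times[0,2]$.

The space $BUC$ consists of the bounded uniformly continuous functions, and $D^+u$ and $D^-u$ are the superdifferential and the subdifferential of $u$. If $u$ is the maximum (resp.\ minimum) of finitely many $C^1$ functions, then $D^-u$ (resp.\ $D^+u$) is the convex hull of the gradients of the active ones.

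We use the following facts, valid for $H\in C(\R^N)$; see \cite{Ba94,CEL84,CL83}. For $\varphi\in BUC(\R^N)$, problem \eqref{HJ}-\eqref{init} has a unique viscosity solution which belongs to $BUC(\R^N\times[0,T])$ for all $T>0$. If $v_1,v_2\in BUC(\Sigma)$ are a subsolution and a supersolution with $v_1\le v_2$ at $t=0$, then $v_1\le v_2$ in $\Sigma$ (the \textit{comparison principle}). Finite maxima of subsolutions are subsolutions. Finite minima and uniform limits of supersolutions are supersolutions. Finally, if $H$ is locally Lipschitz and $\varphi\in C^2_b(\R^N)$, then \eqref{HJV} has a unique bounded classical solution with bounded gradient, and $\veps\to v$ locally uniformly as $\varepsilon\to0$.

\section{\textbf{Results}}

\begin{thm}
\label{main}
Let $N\ge4$ and $p>1$, and let $\omega:[0,\infty)\to(0,\infty)$ be continuous. There exist a locally Lipschitz function $H$ with $H(0)=0$ and
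\begin{equation}
\label{growth}
|\zeta|^p\le H(\zeta)\le|\zeta|^p+\omega(|\zeta|),\qquad \zeta\in\R^N,
\end{equation}
a uniformly continuous and locally Lipschitz function $\varphi:\R^N\to[0,1]$, and a point $X_*\in\R^N$, such that the viscosity solution $v$ to \eqref{HJ}-\eqref{init} satisfies
\begin{equation}
\label{blowx}
\limsup_{X,X'\to X_*}\frac{|v(X,1)-v(X',1)|}{|X-X'|}=\infty
\end{equation}
and
\begin{equation}
\label{blowt}
\liminf_{X\to X_*,\ h\to0^+}\frac{v(X,1+h)-v(X,1-h)}{h}=-\infty .
\end{equation}
\end{thm}

The function $\omega$ may be as small as we like and may decay arbitrarily fast at infinity. If the perturbation is allowed to be a small multiple of $1+|\zeta|^p$, the loss of regularity is by a power.

\begin{thm}
\label{holder}
Let $N\ge4$, $p>1$, $\eta>0$ and $\omega(r)=\eta(1+r^p)$. Then $H$ and $\varphi$ can be chosen in Theorem~\ref{main} so that, for some $\alpha\in(0,1)$, the function $v(\cdot,1)$ is not $C^{0,\alpha}$ in any neighbourhood of $X_*$.
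\end{thm}

Thus the H\"older continuity obtained in \cite{CC10,CS12} is the right type of regularity even for Hamiltonians which depend on neither $X$ nor $t$. For the viscous equation we obtain that no estimate such as \eqref{BBL} follows from growth conditions.

\begin{cor}
\label{visc}
Let $H$ be the Hamiltonian of Theorem~\ref{main}. There are functions $\varphi_n\in C^2_b(\R^N)$ with $0\le\varphi_n\le1$ such that the corresponding solutions $v_{\varepsilon,n}$ to \eqref{HJV} satisfy
$$
\lim_{n\to\infty}\ \liminf_{\varepsilon\to0}\ \|\nabla v_{\varepsilon,n}(\cdot,1)\|_\infty=\infty .
$$
\end{cor}

\begin{rem}
The solution in Theorem~\ref{main} is not globally Lipschitz at any time $t\in[0,1]$, since its Lipschitz constant does not increase. The datum is nevertheless locally Lipschitz: larger and larger slopes come in from infinity and reach $X_*$ together. The scaling $Tv(X/T,t/T)$ moves the singularity to any time $T>0$.
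\end{rem}

\begin{rem}
Our Hamiltonian is not radial and not $C^1$, and its kinks are used in an essential way. We do not know whether a single $C^1$ Hamiltonian can have the property of Theorem~\ref{main}, and we do not treat $N\le3$. On the other hand, mollifying $H$ and $\varphi$ and using the stability of viscosity solutions shows that, even for smooth Hamiltonians and data, no gradient bound can depend only on $t$, $\|\varphi\|_\infty$, the growth of $H$ and its local Lipschitz constants.
\end{rem}

\section{\textbf{The Hamiltonian}}

Both theorems come from the same construction. Decreasing $\omega$ if necessary, we assume that it is locally Lipschitz. Fix $\lambda\in(0,1)$ and a positive convex function $g$ on $(0,\infty)$ such that
\begin{equation}
\label{g}
g(q)\le\omega(r)\ \text{ for }\ \frac q2\le r\le2q,\qquad (2\lambda)^p+g(\lambda)\le\omega(r)\ \text{ for }\ 0\le r\le2\lambda .
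\end{equation}
For Theorem~\ref{main} we take $g(q)=\sum_{n\ge1}2^{-n-1}(1-q/n)_+\min_{[0,2n]}\omega$, and for Theorem~\ref{holder} we take $g(q)=\eta(q/2)^p$. In both cases \eqref{g} holds for small $\lambda$. The function
$$
f(q)=(q^2+\lambda^2)^{p/2}+\frac{g(q)}2
$$
is strictly convex and superlinear. Let $K$ be a continuous non-decreasing function on $[\lambda,\infty)$ such that $K(q)$ bounds $f(s)/s$ on $[\lambda,2q]$, the Lipschitz constant of $f$ on this interval, and the Lipschitz constant of $|\zeta|^p$ on $\{|\zeta|\le2q\}$. The function
$$
\sigma(q)=\inf_{s\ge\lambda}\left\{\min\left\{\frac s{10},\frac{g(s)}{24K(s)}\right\}+\frac{|s-q|}{10}\right\},\qquad q\ge\lambda,
$$
is positive and $1/10$-Lipschitz. Starting from $q_1=\lambda$, we define
$$
\sigma_j=\sigma(q_j),\qquad q_{j+1}=q_j+\sigma_j,\qquad K_j=K(q_j),\qquad m_j=K_j\sigma_j .
$$
Then
\begin{equation}
\label{steps}
q_j\to\infty,\qquad \sigma_j\le\frac{q_j}{10},\qquad \sigma_{j+1}\le\frac{11}{10}\,\sigma_j,\qquad 24\,m_j\le g(q_j).
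\end{equation}
In the case of Theorem~\ref{holder} we take $K(q)=Cq^{p-1}$. Then $\sigma(q)\ge\gamma q$ for some $\gamma>0$, and
\begin{equation}
\label{geom}
q_j\ge\lambda(1+\gamma)^{j-1}.
\end{equation}

For $j\ge1$ we set $a_j=(q_j,\lambda)$ and define $c_j\in\R^2$ by
$$
c_j\cdot a_j=f(q_j),\qquad c_j\cdot a_{j+1}=f(q_{j+1}).
$$
We also set $\kappa_j=\lambda/q_{j+1}$ and $M_j=\operatorname{diag}(1,\kappa_j)$, so that $a_{j+1}=q_{j+1}(1,\kappa_j)$. The coordinate $c_j^1$ is the slope of $f$ between $q_j$ and $q_{j+1}$, hence it increases strictly to infinity. Since $c_j^1+\kappa_jc_j^2=f(q_{j+1})/q_{j+1}$, we have
\begin{equation}
\label{cbound}
|c_j^1|\le K_j,\qquad \kappa_j|c_j^2|\le2K_j .
\end{equation}
Moreover, with $\Gamma_j=c_{j+1}^1-c_j^1\in(0,2K_{j+1}]$,
\begin{equation}
\label{cdiff}
(c_{j+1}-c_j)\cdot a_{j+1}=0,\qquad M_j(c_{j+1}-c_j)=\Gamma_j\,(1,-1).
\end{equation}

The faces of the pyramids are modelled on four affine functions of $z\in\R^2$,
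\begin{equation}
\label{QRS}
Q(z)=1+z^1,\qquad R(z)=\frac34+\frac{z^1-z^2}2,\qquad S^\pm(z)=1-\frac{z^1}8\pm3z^2,
\end{equation}
whose elementary properties are listed in Appendix~\ref{apA}. The associated slopes are $a_j+\sigma_jM_j\nabla Q=a_{j+1}$ and
$$
b_j^\pm=a_j+\sigma_jM_j\nabla S^\pm,\qquad r_j=a_j+\sigma_jM_j\nabla R=\left(1-\frac{\sigma_j}{2q_{j+1}}\right)a_{j+1}.
$$
For $j\ge1$, let $\Delta_j$ be the closed triangle with vertices $a_{j+1}$, $b_j^+$, $b_j^-$. It contains the set
$$
T_j=[a_j,b_j^+]\cup[a_j,b_j^-]\cup[a_j,r_j]\cup[r_j,a_{j+1}].
$$
We add $T_0=\Delta_0=[0,a_1]$ and $c_0=c_1$. The last segment of $T_j$ lies on a ray through the origin, so that by \eqref{cdiff}
\begin{equation}
\label{radial}
c_j\cdot\xi=c_{j+1}\cdot\xi\qquad\text{for }\xi\in[r_j,a_{j+1}].
\end{equation}

\begin{lem}
\label{triangles}
Write $\zeta=(P,\xi)$.
\begin{itemize}
\item[(i)] If $j\ge1$, $\xi\in\Delta_j$ and $|P|\le\sigma_j$, then $|\zeta|^p+m_j\le c_j\cdot\xi\le|\zeta|^p+\omega(|\zeta|)$.
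\item[(ii)] If $\theta\in[0,1]$, $\xi=\theta a_1$ and $|P|\le\theta\sigma_1$, then $|\zeta|^p\le c_1\cdot\xi\le\omega(|\zeta|)$.
\item[(iii)] For all $i,j\ge0$ we have $c_i\cdot\xi=c_j\cdot\xi$ on $T_j\cap\Delta_i$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $|\zeta-(0,a_j)|\le4\sigma_j$, hence $q_j/2\le|\zeta|\le2q_j$ and $\big||\zeta|^p-|a_j|^p\big|\le4m_j$. By \eqref{cbound}, $|c_j\cdot(\xi-a_j)|\le7m_j$. Therefore $c_j\cdot\xi-|\zeta|^p$ differs from $g(q_j)/2$ by at most $11m_j$, and we conclude by \eqref{steps} and \eqref{g}.

(ii) By (i) at the point $a_1$, $|\zeta|^p\le\theta^p\,c_1\cdot a_1\le c_1\cdot\xi$. Also $|\zeta|\le2\lambda$, so that $c_1\cdot\xi\le f(\lambda)\le\omega(|\zeta|)$ by \eqref{g}.

(iii) For $j\ge1$ the triangle $\Delta_j$ lies in the strip $q_j-\sigma_j/8\le\xi^1\le q_{j+1}$, and $\xi^1\le q_1$ on $\Delta_0$. Thus $\Delta_i\cap\Delta_j=\emptyset$ when $|i-j|\ge2$. As $c_0=c_1$, it remains to consider $T_j\cap\Delta_{j+1}$ and $T_{j+1}\cap\Delta_j$ for $j\ge1$.

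The first three segments of $T_j$ lie in $\{\xi^1\le q_j+\sigma_j/2\}$, which does not meet $\Delta_{j+1}$. Hence $T_j\cap\Delta_{j+1}\subset[r_j,a_{j+1}]$. Next, $\Delta_j-a_{j+1}$ lies in the cone $\{|\xi^2|\le-\frac83\kappa_j\xi^1\}$. The vectors $b_{j+1}^\pm-a_{j+1}$ satisfy $|\xi^2|=-24\kappa_{j+1}\xi^1$ and lie outside this cone, because $\kappa_j\le\frac{11}{10}\kappa_{j+1}$. The other two segments of $T_{j+1}$ lie in $\{\xi^1\ge q_{j+1}\}$. Hence $T_{j+1}\cap\Delta_j=\{a_{j+1}\}$. In both cases \eqref{radial} applies.
\end{proof}

For $j\ge0$ let $G_j(\xi)=c_j\cdot\xi-C_j\dist(\xi,T_j)$. We choose $C_j$ so large that $G_j\le0$ at distance at least $1$ from $T_j$, and that $G_j(\xi)\le c_i\cdot\xi$ on $\Delta_i$ for every $i\ge0$. This is possible. Indeed, $c_i\cdot\xi\ge0$ on $\Delta_i$, so only the finitely many $\Delta_i$ within distance $1$ of $T_j$ have to be considered. On each of them $(c_j-c_i)\cdot\xi$ is at most a constant times $\dist(\xi,T_j)$, because the sets are polygonal and this linear function vanishes on $T_j\cap\Delta_i$. The function $G=\max\{0,\sup_jG_j\}$ is then locally Lipschitz and satisfies
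\begin{equation}
\label{G}
G(\xi)=c_j\cdot\xi\ \text{ on }T_j,\qquad G(\xi)\le c_j\cdot\xi\ \text{ on }\Delta_j,\qquad j\ge0 .
\end{equation}

\medskip

We next fix the scales. The width and the height of the $j$th pyramid are measured by
$$
\rho_j=10^{-4j},\qquad \delta_j=\sigma_j\rho_j,\qquad j\ge1 .
$$
We also set
$$
\beta_1=0,\qquad \beta_j=\frac{\delta_j}{100},\quad w_j=\frac{\rho_{j-1}}{80K_j}\quad(j\ge2),\qquad e_j=\sum_{k\ge j}\beta_k .
$$
By \eqref{steps}, $\delta_{j+1}\le\delta_j/5000$ and $e_j\le\delta_j/50$. In particular $e_{j+1}\le\min\{1,\sigma_j/2\}$.

Let $\chi$ be a smooth, even, $1$-periodic function which vanishes on $[0,1/4]$, is non-decreasing on $[0,1/2]$ and satisfies $\chi(1/2)=1$. Set $L_1=\Lambda_1=1$ and, for $j\ge2$,
$$
\psi_j(x)=\chi\!\left(\frac{x^1}{L_j}\right)\chi\!\left(\frac{x^2}{L_j}\right),\qquad \Lambda_j=\frac{10L_j}{w_j}.
$$
Here $L_j$ is a multiple of $2L_{j-1}$, chosen inductively so large that $\Lambda_j\ge\Lambda_{j-1}$ and
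\begin{equation}
\label{L}
B_j\,\Lambda_{j-1}\left(\|\nabla\psi_j\|_\infty+\frac5{\Lambda_j}\right)\le\beta_j,
\end{equation}
where $B_j$ is the largest of $1$, $m_j$ and the numbers $|(c_j-c_i)\cdot\xi|$ with $0\le i<j$ and $\xi\in\Delta_i$. It follows that
\begin{equation}
\label{tail}
\sum_{k>j}\|\nabla\psi_k\|_\infty\le\frac1{\Lambda_j},\qquad j\ge1 .
\end{equation}
On a bounded set only finitely many $\psi_k$ are nonzero. We define
$$
P_j(x,\xi)=\sum_{k>j}\big((c_k-c_j)\cdot\xi\big)\,\nabla\psi_k(x),\qquad j\ge1 .
$$

Finally, let $\Lambda$ be a non-decreasing locally Lipschitz function on $\R$ which equals $\Lambda_1$ on $(-\infty,q_1]$ and equals $\Lambda_j$ on $[q_j-\sigma_j/8,\,q_j+\sigma_j/2]$ for each $j\ge1$. These last intervals are pairwise disjoint by \eqref{steps}. For $\zeta=(P,\xi)$ we set
\begin{equation}
\label{H}
H(\zeta)=\max\Big\{|\zeta|^p,\ \min\big\{|\zeta|^p+\omega(|\zeta|),\ G(\xi)-\Lambda(\xi^1)|P|\big\}\Big\}.
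\end{equation}
This function is locally Lipschitz and satisfies \eqref{growth}, and $H(0)=0$ because $G(0)=0$. All that we need to know about it is contained in the next lemma.

\begin{lem}
\label{propH}
Let $x\in\R^{N-2}$ and $j\ge1$.
\begin{itemize}
\item[(i)] If $\xi\in T_j$, or if $j=1$ and $\xi\in T_0$, then $H(P_j(x,\xi),\xi)\ge c_j\cdot\xi-e_{j+1}$.
\item[(ii)] If $\xi\in\Delta_j$ and $|P|\le\sigma_j/2$, then
$$
H(P+P_j(x,\xi),\xi)\le c_j\cdot\xi-\min\{m_j,\Lambda_j|P|\}+e_{j+1}.
$$
\item[(iii)] If $\xi\in T_0$, then $H(P_1(x,\xi),\xi)\le c_1\cdot\xi$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{L},
\begin{equation}
\label{Pj}
\Lambda_j|P_j(x,\xi)|\le e_{j+1}\le\sigma_j/2
\end{equation}
for $\xi\in\Delta_j$, and also for $\xi\in T_0$ if $j=1$. By linearity, $|P_1(x,\theta a_1)|\le\theta\sigma_1$. Lemma~\ref{triangles} therefore applies at all the points considered.

(i) By Lemma~\ref{triangles} and \eqref{G}, $H(P_j,\xi)\ge c_j\cdot\xi-\Lambda(\xi^1)|P_j|$. If $\xi\notin[r_j,a_{j+1}]$, then $\Lambda(\xi^1)=\Lambda_j$ and we use \eqref{Pj}. If $\xi\in[r_j,a_{j+1}]$, then $\Lambda(\xi^1)\le\Lambda_{j+1}$. In this case the term $k=j+1$ of $P_j$ vanishes by \eqref{radial}, and \eqref{L} gives $\Lambda_{j+1}|P_j|\le e_{j+2}$.

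(ii) We have $\Lambda(\xi^1)\ge\Lambda_j$ on $\Delta_j$. By Lemma~\ref{triangles}~(i) and \eqref{G},
$$
H(P+P_j,\xi)\le c_j\cdot\xi-\min\{m_j,\Lambda_j|P+P_j|\},
$$
and we use \eqref{Pj} again.

(iii) This follows from Lemma~\ref{triangles}~(ii) and \eqref{G}.
\end{proof}

\section{\textbf{The initial datum and a supersolution}}

Set $z_*=(-1/4,0)$, $y_1=0$ and $y_{j+1}=y_j+\rho_jz_*$. On $\Sigma$ we introduce the smooth functions
\begin{eqnarray*}
Z_j&=&y-y_j-(t-1)c_j+\sum_{k>j}\psi_k(x)(c_k-c_j),\qquad z_j=\rho_j^{-1}M_jZ_j,\\
\tau_{j+1}&=&t-1+\sum_{k>j}\psi_k(x),\qquad s_j=\frac{\Gamma_j\,\tau_{j+1}}{\rho_j},\qquad j\ge1 .
\end{eqnarray*}
Thus $z_j$ is a coordinate attached to the $j$th pyramid and $\tau_j$ is a shifted time. For fixed $\xi$,
\begin{equation}
\label{grad}
(\nabla_x,\nabla_y,\partial_t)(\xi\cdot Z_j)=\big(P_j(x,\xi),\ \xi,\ -c_j\cdot\xi\big).
\end{equation}
A direct computation gives
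\begin{equation}
\label{ZZ}
Z_j=\rho_jz_*+\tau_{j+1}(c_{j+1}-c_j)+Z_{j+1}.
\end{equation}
Since $\|M_jM_{j+1}^{-1}\|\le11/10$, it follows from \eqref{cdiff} and \eqref{ZZ} that
\begin{equation}
\label{zz}
\big|z_j-z_*-s_j(1,-1)\big|\le\frac1{200}\qquad\text{wherever }|z_{j+1}|\le20 .
\end{equation}

We define the facets $A_j$ and the faces of the pyramids by $A_1=\frac12+a_1\cdot Z_1+e_1t$ and
\begin{eqnarray*}
A_{j+1}&=&A_j+\delta_jQ(z_j)-\beta_jt,\\
R_j&=&A_j+\delta_jR(z_j)-\beta_jt,\\
S_j^\pm&=&A_j+\delta_jS^\pm(z_j)-\beta_jt .
\end{eqnarray*}
By \eqref{cdiff} and \eqref{ZZ}, the difference $a_{j+1}\cdot Z_j-a_{j+1}\cdot Z_{j+1}$ is constant. By induction we obtain, up to additive constants,
\begin{equation}
\label{faces}
\begin{aligned}
A_j&=a_j\cdot Z_j+e_jt,& A_{j+1}&=a_{j+1}\cdot Z_j+e_{j+1}t,\\
R_j&=r_j\cdot Z_j+e_{j+1}t,& S_j^\pm&=b_j^\pm\cdot Z_j+e_{j+1}t .
\end{aligned}
\end{equation}

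Let us call \textit{elementary} the functions
$$
A_j,\quad \max\{A_j,S_j^\pm\},\quad \max\{A_j,R_j\},\quad \max\{R_j,A_{j+1}\},\quad \max\{e_1t,A_1\},\quad 1+e_1t .
$$
They are supersolutions to \eqref{HJ}. Indeed, by \eqref{grad} and \eqref{faces}, every element of their subdifferentials has the form $(P_j(x,\xi),\xi,e-c_j\cdot\xi)$ with $e\ge e_{j+1}$, where $\xi\in T_j$, or $j=1$ and $\xi\in T_0$. Lemma~\ref{propH}~(i) then applies. Each elementary function is Lipschitz on $\Sigma$ by \eqref{Pj}.

Let $\mathcal O_1=\Sigma$ and $\mathcal O_{j+1}=\{|s_j|<1/2\}$. Given $n\ge1$, we set $U_{n+1}=A_{n+1}$ and, for $j=n,\dots,1$,
\begin{equation}
\label{U}
U_j=\begin{cases}
\max\Big\{A_j,\ \min\big\{S_j^+,\,S_j^-,\,\max\{R_j,U_{j+1}\}\big\}\Big\}&\text{in }\mathcal O_j,\\[2pt]
A_j&\text{outside }\mathcal O_j .
\end{cases}
\end{equation}
We then put
$$
\overline v_n=\min\big\{1+e_1t,\ \max\{e_1t,U_1\}\big\}.
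$$
The $(j+1)$th pyramid crosses the face $A_{j+1}$ of the $j$th one as $s_j$ runs from $-1/2$ to $1/2$. It is switched on and off while hidden by the faces $S_j^\pm$, so that the discontinuity in \eqref{U} does no harm.

\begin{prop}
\label{super}
For $1\le j\le n+1$,
\begin{equation}
\label{height}
0\le U_j-A_j\le2\delta_j,\qquad\text{and}\qquad U_j=A_j\ \text{ wherever }|z_j|\ge9 .
\end{equation}
The function $\overline v_n$ is a bounded Lipschitz supersolution to \eqref{HJ} on $\Sigma$, and $\overline v_n=U_1$ wherever $|z_1|\le20$.
\end{prop}

\begin{proof}
We prove \eqref{height} by downward induction, the case $j=n+1$ being clear. Suppose that $U_j>A_j$ at some point. Then $S^\pm(z_j)>0$, and one of the inequalities $R(z_j)>0$, $Q(z_j)>0$, $U_{j+1}>A_{j+1}$ holds. In the last case $|z_{j+1}|<9$ and $|s_j|<1/2$, so that $Q(z_j)>0$ by \eqref{zz} and Lemma~\ref{planar}~(a). Lemma~\ref{planar}~(d) now gives $|z_j|<9$ and $U_j-A_j\le2\delta_j$.

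We next show, again by downward induction on $j\le n$, that near each point of $\mathcal O_j$ the function $U_j$ is the minimum of finitely many elementary functions. In $\mathcal O_j$ we have
$$
U_j=\min\big\{\max\{A_j,S_j^+\},\ \max\{A_j,S_j^-\},\ W\big\},\qquad W=\max\{A_j,R_j,U_{j+1}\}.
$$
Recall that $0\le\beta_jt\le\delta_j/50$ on $\Sigma$. There are three cases.

Assume first that $j<n$, $|z_{j+1}|\le9$ and $|s_j|<1/2$ at the given point. By \eqref{zz} and Lemma~\ref{planar}~(a), $A_{j+1}>\max\{A_j,R_j\}$ nearby. Hence $W=U_{j+1}$ near the point, which belongs to $\mathcal O_{j+1}$, and the induction hypothesis applies.

Assume next that $j<n$, $|z_{j+1}|\le9$ and $|s_j|=1/2$. By \eqref{zz} and Lemma~\ref{planar}~(b), $\min\{S_j^+,S_j^-\}<A_{j+1}\le U_{j+1}$ nearby. The entry $W$ can then be omitted from the minimum.

In all other cases $U_{j+1}=A_{j+1}$ near the point. Then $W$ coincides locally with $\max\{A_j,R_j\}$ or with $\max\{R_j,A_{j+1}\}$, unless $A_j=A_{j+1}\ge R_j$ at the point. If this happens, then $R(z_j)\le Q(z_j)=\beta_jt/\delta_j\in[0,1/50]$. By Lemma~\ref{planar}~(e) we get $S_j^-<A_j$, so that $U_j=A_j$ nearby. This completes the induction.

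Where $|z_1|\le20$ we have $|a_1\cdot Z_1|=\rho_1|(q_1,q_2)\cdot z_1|\le1/100$. By \eqref{height} it follows that $\overline v_n=U_1$ there. Where $|z_1|>9$ we have $U_1=A_1$. Hence $\overline v_n$ is everywhere locally a minimum of elementary functions taken from a finite list. It is therefore a Lipschitz supersolution.
\end{proof}

When $n$ is replaced by $n+1$, the function $U_{n+1}$ increases by at most $2\delta_{n+1}$. By \eqref{U}, the same is true of $U_1,\dots,U_n$ and of $\overline v_n$. All these functions therefore converge uniformly as $n\to\infty$. \textit{From now on $U_j$ denotes the limit}, which still satisfies \eqref{U} and \eqref{height}. The limit $\overline v$ of $\overline v_n$ is a supersolution in $BUC(\Sigma)$. We define
$$
\varphi=\overline v(\cdot,0).
$$
This function is uniformly continuous and takes its values in $[0,1]$. It is also locally Lipschitz. Indeed, on a bounded subset of $\R^N\times\{0\}$ and for large $j$ we have $Z_j=y-y_j+c_j$, and $c_j^1\to\infty$. Hence $|z_j|\ge9$ and $U_j=A_j$ on this set when $j$ is large, so that $\varphi$ agrees there with $\overline v_{j-1}(\cdot,0)$.

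Let $v$ be the viscosity solution to \eqref{HJ}-\eqref{init} with this datum. By the comparison principle,
\begin{equation}
\label{upper}
v\le\overline v\qquad\text{in }\Sigma .
\end{equation}

\section{\textbf{The lower bound}}

We now show that the pyramids are really present in the solution. The distance to the $j$th grid is
$$
d_j(x)=\min\{\dist(x^1,L_j\Z),\ \dist(x^2,L_j\Z)\},
$$
and $d_{j-1}\le d_j$. Define closed subsets of $\Sigma$ by $\Omega_1=\{|z_1|\le20\}$ and
$$
\Omega_j=\big\{d_{j-1}(x)\le2^{1-j},\ \ |\tau_j|\le w_j,\ \ |z_j|\le20\big\},\qquad j\ge2 .
$$
We also set $\Pi=\min\{Q,S^+,S^-\}$.

\begin{lem}
\label{nest}
For $j\ge1$ we have $\Omega_{j+1}\subset\Omega_j\subset\mathcal O_j$, and $\overline v=U_j$ on $\Omega_j$. On $\Omega_{j+1}$ we have $\Pi(z_j)=Q(z_j)$ and, if $j\ge2$, $|\tau_j|\le w_j/5$.
\end{lem}

\begin{proof}
Consider a point of $\Omega_{j+1}$. Since $\Gamma_j\le2K_{j+1}$, we have $|s_j|\le1/40$. Hence $\Omega_{j+1}\subset\mathcal O_{j+1}$, and $|z_j|<1$ by \eqref{zz}. If $j\ge2$, then $d_j(x)\le2^{-j}\le L_j/4$, so that $\psi_j(x)=0$ and $|\tau_j|=|\tau_{j+1}|\le w_{j+1}\le w_j/5$. This proves the inclusions.

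By \eqref{zz} and Lemma~\ref{planar}~(a) and (c), we have $\Pi(z_j)=Q(z_j)$ and
$$
\max\{A_j,R_j\}<A_{j+1}\le U_{j+1}\le A_{j+1}+2\delta_{j+1}<\min\{S_j^+,S_j^-\}.
$$
Thus $U_j=U_{j+1}$ on $\Omega_{j+1}$. As $\overline v=U_1$ on $\Omega_1$, the lemma follows.
\end{proof}

To confine the $j$th pyramid to $\Omega_j$ we lower it by a function $\Phi_j(x,t)$. We take $\Phi_1=0$ and, for $j\ge2$,
$$
\Phi_j=m_j\left(|\tau_j-\vartheta_j|-\frac{2w_j}5\right)_++2^{j+1}\delta_j\left(d_{j-1}(x)-2^{-j}\right)_+,
$$
where
$$
\vartheta_j(x)=\frac2{\Lambda_j}\sum_{i=1}^2\dist(x^i,\mathcal C_j)\in\left[0,\frac{w_j}5\right],\qquad \mathcal C_j=\frac{L_j}2+L_j\Z .
$$
Note that $\mathcal C_j\subset L_{j-1}\Z$. The next lemma says that wherever the pyramid is rising, it is already higher at a neighbouring value of $x$. This is where the connectedness of the grid is used.

\begin{lem}
\label{relay}
If $0<t<2$ and $(P,\mu)\in D^+(-\Phi_j)(x,t)$, then
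$$
|P|\le\frac{\sigma_j}2\qquad\text{and}\qquad \mu\le\min\{m_j,\Lambda_j|P|\}.
$$
\end{lem}

\begin{proof}
We may assume $j\ge2$. By \eqref{tail}, the Lipschitz constant of $\tau_j-\vartheta_j$ with respect to $x$ is at most $\|\nabla\psi_j\|_\infty+4/\Lambda_j$. Hence \eqref{L} gives $|P|\le\beta_j+2^{j+1}\delta_j\le\sigma_j/2$. Clearly $\mu\le m_j$. It remains to prove $\mu\le\Lambda_j|P|$ when $\mu>0$. In this case
\begin{equation}
\label{front}
\tau_j-\vartheta_j\le-\frac{2w_j}5\qquad\text{at }(x,t),
\end{equation}
for otherwise $-\Phi_j$ would be non-increasing in time near $(x,t)$. It suffices to find a unit vector $\nu$ such that
\begin{equation}
\label{descent}
\Phi_j\left(x+h\nu,\ t-\frac h{\Lambda_j}\right)\le\Phi_j(x,t)\qquad\text{for small }h>0,
\end{equation}
since this implies $P\cdot\nu-\mu/\Lambda_j\ge0$.

If $d_{j-1}(x)>2^{-j}$, we let $\nu$ point towards a nearest point of $\{d_{j-1}=0\}$. As $h$ increases, the second term of $\Phi_j$ decreases at the rate $2^{j+1}\delta_j$, while by \eqref{L} the first increases at a rate at most $\beta_j$. Thus \eqref{descent} holds.

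Let now $d_{j-1}(x)\le2^{-j}$. The coordinates $x^1$ and $x^2$ are not both in $\mathcal C_j$, since otherwise $\psi_j(x)=1$, $\vartheta_j(x)=0$ and $\tau_j\ge t>0$, contrary to \eqref{front}. We can therefore choose $i\in\{1,2\}$ such that $x^i\notin\mathcal C_j$ and the other of the two coordinates is within $2^{-j}$ of $L_{j-1}\Z$. Indeed, if one coordinate lies in $\mathcal C_j\subset L_{j-1}\Z$ we take for $x^i$ the other one, and if neither does we use $d_{j-1}(x)\le2^{-j}$.

Let $\nu$ be the coordinate direction which moves $x^i$ towards a nearest point of $\mathcal C_j$. Along the path in \eqref{descent}, the second term of $\Phi_j$ remains zero, $\psi_j$ does not decrease, and $\vartheta_j$ decreases at the rate $2/\Lambda_j$. The time and, by \eqref{tail}, the sum $\sum_{k>j}\psi_k$ each decrease at a rate at most $1/\Lambda_j$. Hence the negative quantity $\tau_j-\vartheta_j$ does not decrease, and \eqref{descent} holds again.
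\end{proof}

\begin{prop}
\label{lower}
For every $j\ge1$,
\begin{equation}
\label{twosided}
A_j-2e_jt\le v\le A_j+2\delta_j\qquad\text{on }\Omega_j .
\end{equation}
\end{prop}

\begin{proof}
The upper bound follows from \eqref{upper}, Lemma~\ref{nest} and \eqref{height}. We prove the lower bound by induction.

By \eqref{grad}, the superdifferential of $\min\{1,A_1-e_1t\}$ consists of vectors of the form $(P_1(x,\xi),\xi,-c_1\cdot\xi)$ with $\xi\in T_0$. This function is therefore a subsolution by Lemma~\ref{propH}~(iii). Its positive part is a bounded Lipschitz subsolution which lies below $\varphi$ at $t=0$, hence below $v$. It equals $A_1-e_1t$ on $\Omega_1$, which settles the case $j=1$.

Assume now that the lower bound holds for some $j\ge1$, and consider the Lipschitz function
$$
V=A_j+\delta_j\Pi(z_j)-(\beta_j+2e_{j+1})\,t-\Phi_j(x,t).
$$

We first check that $V$ is a subsolution. The map $(x,y,t)\mapsto(x,Z_j,t)$ is a smooth change of variables. By \eqref{faces},
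$$
V=\Theta(Z_j)-e_{j+1}t-\Phi_j(x,t),
$$
where $\Theta$ is the minimum of three affine functions with gradients $a_{j+1}$, $b_j^+$ and $b_j^-$. Since $\Theta$ and $\Phi_j$ depend on separate variables, \eqref{grad} shows that every element of $D^+V$ has the form
$$
\big(P+P_j(x,\xi),\ \xi,\ \mu-e_{j+1}-c_j\cdot\xi\big),\qquad \xi\in\Delta_j,\quad (P,\mu)\in D^+(-\Phi_j)(x,t).
$$
By Lemma~\ref{relay} and Lemma~\ref{propH}~(ii),
$$
\mu-e_{j+1}-c_j\cdot\xi+H(P+P_j(x,\xi),\xi)\le\mu-\min\{m_j,\Lambda_j|P|\}\le0 .
$$

We next compare $V$ and $v$ on the boundary of $\Omega_j$ relative to $\Sigma$. At such a point one of the inequalities defining $\Omega_j$ is an equality. If $|z_j|=20$, then $\Pi(z_j)\le-1$ by Lemma~\ref{planar}~(f). If $d_{j-1}(x)=2^{1-j}$, then $\Phi_j\ge2\delta_j$. If $|\tau_j|=w_j$, then $\Phi_j\ge2m_jw_j/5=50\delta_j$. Since $\Pi\le1$ and $\beta_jt\le\delta_j/50$, in each case
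$$
V-(A_j-2e_jt)=\delta_j\Pi(z_j)+\beta_jt-\Phi_j\le0,
$$
and the induction hypothesis gives $V\le v$. At the points of $\Omega_j$ with $t=0$, we have by \eqref{U} and Lemma~\ref{nest}
$$
V\le\min\{A_{j+1},S_j^+,S_j^-\}\le U_j=\varphi .
$$

Since $V$ is bounded above on $\Omega_j$, the function equal to $\max\{v,V\}$ on $\Omega_j$ and to $v$ elsewhere belongs to $BUC(\Sigma)$. It is a subsolution, because at each point it either lies in the interior of $\Omega_j$ or is touched from below by $v$. Its initial value is $\varphi$. By the comparison principle, $V\le v$ on $\Omega_j$.

On $\Omega_{j+1}$, Lemma~\ref{nest} and the inequality $d_{j-1}\le d_j$ show that $\Phi_j=0$ and $\Pi(z_j)=Q(z_j)$. Hence $V=A_{j+1}-2e_{j+1}t$ there, and the induction is complete.
\end{proof}

\section{\textbf{Proof of Theorems \ref{main} and \ref{holder}}}

The Hamiltonian \eqref{H} and the datum $\varphi$ have the required properties. Let $X_*=(0,\lim_jy_j)$. At $x=0$ all the functions $\psi_k$ and $d_k$ vanish, so that
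$$
\tau_j=t-1,\qquad Z_j=y-y_j-(t-1)c_j .
$$

For $j\ge2$, the points $X_j^\pm=\big(0,\,y_j\pm(20\rho_j,0)\big)$ satisfy $(X_j^\pm,1)\in\Omega_j$, and they converge to $X_*$. By \eqref{twosided}, \eqref{faces} and \eqref{steps},
$$
v(X_j^+,1)-v(X_j^-,1)\ge40q_j\rho_j-2e_j-2\delta_j\ge(40q_j-3\sigma_j)\rho_j\ge20q_j\rho_j .
$$
Since $|X_j^+-X_j^-|=40\rho_j$, we obtain for every $\alpha\in(0,1]$
\begin{equation}
\label{quotient}
\frac{v(X_j^+,1)-v(X_j^-,1)}{|X_j^+-X_j^-|^\alpha}\ge\frac12\,q_j\,\rho_j^{1-\alpha}.
\end{equation}
Taking $\alpha=1$ gives \eqref{blowx}, because $q_j\to\infty$.

Let next $h_j=\rho_j/K_j$ and $X_j=(0,y_j)$. For large $j$ the points $(X_j,1\pm h_j)$ belong to $\Omega_j$, since $h_j\le w_j$ and, by \eqref{cbound}, $|z_j|\le3$ there. By \eqref{twosided} and \eqref{faces},
$$
v(X_j,1-h_j)-v(X_j,1+h_j)\ge2h_j\big(f(q_j)-e_j\big)-3\delta_j .
$$
By \eqref{steps}, $3\delta_j=3m_jh_j\le f(q_j)h_j/4$. As $f(q_j)\to\infty$, we obtain \eqref{blowt}. This proves Theorem~\ref{main}.

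In the case of Theorem~\ref{holder}, choose $\alpha<1$ so close to $1$ that $(1+\gamma)10^{-4(1-\alpha)}>1$. By \eqref{geom}, the right-hand side of \eqref{quotient} then tends to infinity, which proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{visc}]
Let $\varphi_n$ be mollifications of $\varphi$ which converge to it uniformly, and let $v_n$ be the corresponding solutions to \eqref{HJ}. By the comparison principle, $v_n\to v$ uniformly. Since $v_{\varepsilon,n}\to v_n$ locally uniformly as $\varepsilon\to0$, we deduce from \eqref{quotient} that, for every $j\ge2$,
$$
\liminf_{n\to\infty}\ \liminf_{\varepsilon\to0}\ \|\nabla v_{\varepsilon,n}(\cdot,1)\|_\infty\ge\frac{v(X_j^+,1)-v(X_j^-,1)}{|X_j^+-X_j^-|}\ge\frac{q_j}2 .
$$
It remains to let $j\to\infty$.
\end{proof}

\begin{appendix}

\section{Four affine functions}\label{apA}

Let $Q$, $R$ and $S^\pm$ be given by \eqref{QRS}, and set $S=\min\{S^+,S^-\}$ and $\Pi=\min\{Q,S\}$. Recall that $z_*=(-1/4,0)$.

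\begin{lem}
\label{planar}
Let $z\in\R^2$ and $s\in\R$ satisfy $|z-z_*-s(1,-1)|\le1/200$.
\begin{itemize}
\item[(a)] If $|s|\le1/2$, then $Q(z)>R(z)$ and $Q(z)>1/5$.
\item[(b)] If $|s|=1/2$, then $S(z)<Q(z)$.
\item[(c)] If $|s|\le1/40$, then $S(z)>Q(z)+1/10$.
\end{itemize}
Moreover, the following hold for all $z\in\R^2$.
\begin{itemize}
\item[(d)] If $S(z)>0$ and $\max\{Q(z),R(z)\}>0$, then $|z|<9$ and $S(z)<2$.
\item[(e)] If $0\le Q(z)\le1/50$ and $R(z)\le Q(z)$, then $S^-(z)<0$.
\item[(f)] $\Pi(z)\le1$, and $\Pi(z)\le-1$ if $|z|\ge20$.
\end{itemize}
\end{lem}

\begin{proof}
At the point $z_*+s(1,-1)$ we have
$$
Q=\frac34+s,\qquad Q-R=\frac18,\qquad S=\frac{33}{32}-\frac s8-3|s| .
$$
Thus $Q\ge1/4$ for $|s|\le1/2$, $S\le-13/32$ for $|s|=1/2$, and $S-Q\ge57/320$ for $|s|\le1/40$. The functions $Q$, $Q-R$ and $S-Q$ have Lipschitz constants less than $4$, so they change by less than $1/50$ over a distance $1/200$. This proves (a), (b) and (c).

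In (d), the inequality $S>0$ means $|z^2|<1/3-z^1/24$, whence $z^1<8$. If $Q>0$, then $z^1>-1$. If $R>0$, then $z^1>z^2-3/2>z^1/24-11/6$, whence $z^1>-2$. In both cases $|z^2|<1/2$ and $S\le1-z^1/8<2$.

In (e), we have $z^1=Q-1\ge-1$ and $R=(1+2Q-2z^2)/4$. The inequality $R\le Q$ gives $z^2\ge1/2-Q\ge12/25$, so that $S^-\le9/8-36/25<0$.

Finally, $Q+4S^++4S^-=9$, which gives $\Pi\le1$. If $\Pi>-1$, then $-2<z^1<16$ and $|z^2|<3/4$, so that $|z|<20$.
\end{proof}

\end{appendix}

\end{document}
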